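\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\db}{\bar\partial}
\begin{document}

\title{A quantized step in the Hall response of interacting bosonic atoms in strong gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization for four and six atoms has shown that the Hall response of a rotating Bose gas follows its sequence of ground states [H. Pino \emph{et al.}, arXiv:1303.0747]. We study this response analytically, in the same lowest-Landau-level model, for an arbitrary number $N$ of atoms. In the Laughlin phase the quadrupolar spectrum consists of one edge line and a gapped band of opposite chirality. We prove that the total weight of the band is $N/2+O(\sqrt N\ln N)$. The normalized Hall response therefore has two plateaus as a function of the driving frequency, at $N^2$ and at $N^2-N/2$. The first gives the filling factor, and the step between them gives the quantized guiding-center Hall viscosity. The corresponding weight is zero in the condensate and tends to $1/8$ in the one-vortex state. The proof combines the recently established Laughlin gap with an exact identity, and it needs no screening hypothesis or gradient expansion. It extends to all slowly varying probes and shows that the trapped droplet saturates Haldane's bound on the structure factor.
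\end{abstract}

\maketitle

\section{Introduction}

Rapidly rotating atomic gases reproduce the physics of charged particles in the lowest Landau level (LLL). As the rotation increases, a Bose gas is expected to pass from a condensate, through vortex states, to fractional-quantum-Hall (FQH) liquids \cite{coo}. Laughlin states of two atoms have now been prepared \cite{leo,lun}, and observables are needed that identify such states in larger clouds.

One candidate is the Hall response. The trap is modulated along one axis and the tilt $\av{xy}$ of the cloud is recorded, as was done for a condensate in Ref.~\cite{leb}. Pino \emph{et al.} \cite{pino} computed this response for $N=4$ and $N=6$. They found a staircase whose steps mark the changes of the ground-state angular momentum $L$, with resonances superimposed on it, and they left the dependence on $N$ open. At high frequency the staircase follows from a sum rule of the type found by Zambelli and Stringari \cite{zam}. That sum rule holds for any interaction and measures only $L$, so it cannot by itself establish FQH correlations.

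A FQH liquid is labeled by its filling factor $\nu$ and its shift $\mathcal S$, and the shift is expected to fix the Hall viscosity \cite{avr,read,rr}. Haldane \cite{hal} and Golkar, Nguyen and Son \cite{gol} related this quantity to the spectral weight of a chiral spin-2 excitation, the graviton, which is seen in numerical studies \cite{liou}. For Laughlin states, the relevant coefficients follow from the sum rules of a screening plasma \cite{gmp,rr} or from a gradient expansion of Ward identities \cite{zw,clw}. The norms of the edge states have been analyzed under a related screening hypothesis \cite{drr,fern}. These arguments assume the screening or the expansion that they use. Recently, Nardin \emph{et al.} \cite{nar} showed that a rotating quadrupolar potential measures the Hall viscosity of noninteracting fermions. They proposed the extension to FQH states as an open direction.

On the rigorous side, the Hall conductance has been derived from the Laughlin wave function \cite{bac}. The gap of its parent Hamiltonian has been proved for fermions \cite{sk,oai} and for bosons \cite{st}. A gap does not directly determine the response of a trapped cloud, however. The edge is gapless and has a spectral weight of order $N^2$, while the shift enters at order $N$.

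Here we determine this order-$N$ term for the Hamiltonian and the probe of Ref.~\cite{pino}. We prove that it is quantized, with an error that is of the order of the perimeter of the cloud up to a logarithm. The value agrees with the predictions quoted above. What is new is the proof, which includes the edge, and the resulting description of the Hall response for arbitrary $N$. The central step is an exact identity, Eq.~(\ref{key}), which forces the local density of bulk spectral weight to be half the density of atoms.

Section II defines the model and collects the properties of the Laughlin state that we need. In Sec.~III we write the Hall response in terms of two absorption spectra. Section IV contains the results and their derivation, and Sec.~V discusses them. The Appendix proves a locality estimate used in Sec.~IV.

\section{Model of the unperturbed system}

\subsection{A single rotating trap}

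We consider $N\ge2$ bosons in a two-dimensional isotropic trap of frequency $\omega_\perp$, rotating at frequency $\Omega$, with a contact interaction of dimensionless strength $g>0$. We set $\hbar=1$ and use the oscillator length as the unit of length. States in the LLL are symmetric entire functions of $z_i=x_i+iy_i$, with measure $\prod_ie^{-|z_i|^2}d^2z_i/\pi$. The adjoint of $z_i$ is $\partial_i=\partial/\partial z_i$. Up to a constant, the Hamiltonian of Ref.~\cite{pino} is
\begin{equation}
H_0=\delta\,L+U I,\qquad L=\sum_iz_i\partial_i,\qquad I=\sum_{i<j}P_{ij}.
\end{equation}
Here $\delta=\omega_\perp-\Omega>0$, $U=g\omega_\perp/2\pi$, and $P_{ij}$ projects a pair onto zero relative angular momentum.

We abbreviate $\int d^2z/\pi$ by $\int_z$. With $a_m$ the annihilation operator of the orbital $z^m/\sqrt{m!}$, define
\begin{equation}
\psi(z)=e^{-|z|^2/2}\sum_m\frac{z^m}{\sqrt{m!}}\,a_m,\qquad n(z)=\psi^\dagger(z)\psi(z),\qquad b(z)=\psi(z)^2 .
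\end{equation}
Then $N=\int_zn(z)$ and $I=\int_zb^\dagger(z)b(z)$. The commutators are
\begin{align}
[\psi(z),\psi^\dagger(w)]&=k(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2},\qquad |k(z,w)|=e^{-|z-w|^2/2},\\
[b(z),b^\dagger(w)]&=2k(z,w)^2+4k(z,w)\,\psi^\dagger(w)\psi(z).\label{bb}
\end{align}
The LLL projection of a potential $\sum_iF(z_i)$ is $\hat F=\int_zF(z)n(z)$. For $F=z^r\bar z^s$ it equals $\sum_i\partial_i^sz_i^r$.

The operator $n(z)$ counts the atoms in one normalized coherent orbital. Two atoms in that orbital have zero relative angular momentum, so $n(z)[n(z)-1]/2\le I$, an inequality also used in Ref.~\cite{st}. Hence, for every $\varepsilon>0$, there is a number $C_\varepsilon$ independent of $N$ and $z$ such that
\begin{equation}
n(z)\le\varepsilon I+C_\varepsilon.\label{nI}
\end{equation}

\subsection{The Laughlin plateau}

The zero modes of $I$ are the states annihilated by every $b(z)$. They are the multiples of the normalized Laughlin state
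\begin{equation}
\Psi\propto\prod_{i<j}(z_i-z_j)^2,\qquad L_0=N(N-1).
\end{equation}
Let $Q$ project onto the orthogonal complement of the zero modes. Every state with $L<L_0$ lies in the range of $Q$. The only nonelementary input to our proofs is the following result of Seidel and Tang [Ref.~\cite{st}, Eqs.~(16), (24) and (29), with the proof in the archived releases cited there]. On the plane, for every $N$,
\begin{equation}
I\ge\gamma\,Q,\qquad \gamma=3/250.\label{gap}
\end{equation}
Any $\gamma>0$ would suffice. Below, $C$ and $c$ denote positive constants that depend only on $\gamma$ and may change from line to line.

If $\Phi$ is a zero mode, so is $\psi(z)\Phi$. Moreover $n(z)[n(z)-1]\Phi=0$, which gives
\begin{equation}
\|\psi(z)\Phi\|\le\|\Phi\|,\qquad\|\psi^\dagger(z)\Phi\|\le\sqrt2\,\|\Phi\|.\label{hard}
\end{equation}

We call Laughlin plateau the range of $\delta$ in which $\Psi$ is a ground state. By Eq.~(\ref{gap}) it contains $0<\delta<\gamma U/L_0$. To bound it from above, apply $\psi^\dagger(0)$ to the Laughlin state of $N-1$ atoms. The resulting vector has $L=L_0-2(N-1)$ and norm at least one. By Eq.~(\ref{hard}), its expectation value of $I$ is at most $4\int_z|k(z,0)|^2=4$. Thus, everywhere on the plateau,
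\begin{equation}
\delta\le 2U/(N-1).\label{plateau}
\end{equation}

The density $\rho=\|\psi(z)\Psi\|^2$ depends only on $t=|z|^2$, and a prime will denote $d/dt$. With $R=\sqrt{2N}$ the radius of the cloud,
\begin{equation}
\rho\le1,\qquad |t\rho'|\le C|z|,\qquad \rho\le e^{-(|z|-R)^2}\ \ \text{for }|z|\ge R.\label{rho}
\end{equation}
The first bound is Eq.~(\ref{hard}). For the second, note that for any zero mode $\Phi$ the vector
\begin{equation}
\mathcal E(w)=\psi(w)\Phi/k(w,z)\quad\text{is entire in }w,\qquad \|\mathcal E(w)\|\le e^{|w-z|^2/2}\|\Phi\|.\label{entire}
\end{equation}
For $\Phi=\Psi$ we have $\rho(w)=e^{-|w-z|^2}\|\mathcal E(w)\|^2$. Cauchy's estimate on the circle $|w-z|=1$ gives $|\partial_z\rho|\le e^{1/2}$, and $t\rho'=z\partial_z\rho$. For the third bound, $e^t\rho$ is a polynomial in $t$ with nonnegative coefficients and degree below $R^2$. For $t\ge R^2$ this implies $\rho\le e^{R^2-t}(t/R^2)^{R^2}\le e^{-(|z|-R)^2}$.

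\section{Linear response function}

As in Ref.~\cite{pino}, the system is driven with $B=\sum_iy_i^2$ and the observable is $A=\sum_ix_iy_i$. In the LLL,
\begin{equation}
A=\frac{K_+-K_-}{2i},\qquad B=\frac{L+N-K_+-K_-}{2},\qquad K_+=\frac12\sum_iz_i^2,\qquad K_-=\frac12\sum_i\partial_i^2 .
\end{equation}
For a ground state $|0\rangle$ of definite $L$ and a complex frequency $\varpi=\omega+i\eta$, the Hall response is
\begin{equation}
\chi(\varpi)=\sum_{j\ne0}\left[\frac{\av{0|B|j}\av{j|A|0}}{E_j-E_0+\varpi}+\frac{\av{0|A|j}\av{j|B|0}}{E_j-E_0-\varpi}\right].
\end{equation}
Let $\mu_\pm$ be the measure with mass $|\av{j|K_\pm|0}|^2$ at each excitation energy $E=E_j-E_0$. These are the absorption spectra of a weak saddle potential turning in either sense. The product $\av{0|B|j}\av{j|A|0}$ equals $\pm\frac i4|\av{j|K_\pm|0}|^2$ in the sector $L\pm2$ and vanishes otherwise. The normalized response is therefore
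\begin{equation}
h(\varpi)\equiv-2i\varpi\,\chi(\varpi)=\int\frac{\varpi^2}{\varpi^2-E^2}\,(d\mu_+-d\mu_-).\label{h}
\end{equation}

The commutator $[K_-,K_+]=L+N/2$ gives the LLL form of the sum rule of Ref.~\cite{zam},
\begin{equation}
h(\infty)=\int(d\mu_+-d\mu_-)=L+N/2.\label{sum}
\end{equation}
For every $N$, each transition between ground states thus produces a jump of $h(\infty)$ equal to the jump of $L$. The sum rule does not fix the counter-rotating weight
\begin{equation}
W=\int d\mu_-=\|K_-|0\rangle\|^2 ,
\end{equation}
which is the quantity that we now calculate.

\section{Analytical results}

\subsection{Ground and excited states}

We begin with the two slowly rotating phases, for comparison. The condensate is the constant function, so $W=0$.

The one-vortex state is $\Phi_N$. Here $\Phi_L$ denotes the elementary symmetric polynomial $e_L$ evaluated at the coordinates $z_i-\sum_jz_j/N$. For $2\le L\le N$ it is known to be an eigenstate of $I$ with eigenvalue $N(N-1)/2-NL/4$ \cite{bp,sw}. Since $e_L$ is linear in each argument and $\sum_i\partial_ie_L=(N-L+1)e_{L-1}$, the chain rule gives $K_-\Phi_N=-\Phi_{N-2}/N$. For $N\ge4$, $\mu_-$ is therefore a single line at $E=UN/2-2\delta$.

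To find its weight, note that $\Phi_L$ is the orthogonal projection of $e_L$ onto the translation-invariant functions. Taylor's formula and $\|e_L\|^2=\binom NL$ then give
\begin{equation}
\|\Phi_L\|^2=\av{e_L|\Phi_L}=\sum_j\frac{(-1/N)^j}{j!}\Big\|\Big(\sum_i\partial_i\Big)^je_L\Big\|^2=\binom NL\int_0^\infty\frac{s^{N-L}e^{-s}}{(N-L)!}\Big(1-\frac sN\Big)^Lds .
\end{equation}
It follows that
\begin{equation}
W=\frac{N-1}{4N}\,\frac{\int_0^\infty s^2e^{-s}(1-s/N)^{N-2}ds}{\int_0^\infty e^{-s}(1-s/N)^{N}ds}.
\end{equation}
This equals $1/5$ for $N=4$. It tends to $1/8$ as $N\to\infty$, by dominated convergence with $|1-s/N|^L\le e^{s/2}$.

In the Laughlin phase the weight is extensive, and its coefficient is quantized.

\begin{theorem}
For every $N\ge2$, every $U>0$ and every $\delta$ on the Laughlin plateau:

(a) $\mu_+$ is a single line at $E=2\delta$, of weight $N^2-N/2+W$;

(b) $\mu_-$ is supported in $E\ge\gamma U-2\delta$, and $\int E^2d\mu_-\le CU^2N$;

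(c) the total weight of $\mu_-$ satisfies
\begin{equation}
\Big|W-\frac N2\Big|\le C\sqrt N\ln N .\label{main}
\end{equation}
\end{theorem}

The position of the line in (a) is the familiar edge-mode energy \cite{coo}. Its weight is $N^2+O(\sqrt N\ln N)$, since by (c) the terms of order $N$ cancel. Part (c) is a special case of a statement about general probes. We write $\db=\partial/\partial\bar z$.

\begin{theorem}
Let $F_1,F_2$ be twice continuously differentiable and, together with these derivatives, polynomially bounded. Put $f_j=\db^2F_j$. Suppose that $|f_j|\le1$ and $|f_1(w)-f_1(z)|\le\kappa|w-z|$. Then
\begin{equation}
\left|\av{\hat F_1\Psi|Q|\hat F_2\Psi}-\frac12\int_z\rho\,\bar f_1f_2\right|\le C\big(\kappa N+\sqrt N\ln N\big).\label{general}
\end{equation}
\end{theorem}

Both theorems are proved in Sec.~IV\,C.

\subsection{The Hall response}

On the Laughlin plateau, Eq.~(\ref{h}) becomes
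\begin{equation}
h(\varpi)=\Big(N^2-\frac N2+W\Big)\frac{\varpi^2}{\varpi^2-4\delta^2}+\int\frac{\varpi^2}{E^2-\varpi^2}\,d\mu_- .
\end{equation}
First take a real frequency between the edge line and the band, $4\delta\le\omega\le\gamma U/4$. Theorem 1 and Eq.~(\ref{plateau}) give
\begin{equation}
|h(\omega)-N^2|\le C\left(\sqrt N\ln N+\frac{U^2}{\omega^2}+N\frac{\omega^2}{U^2}\right).\label{low}
\end{equation}
Next take $\omega\ge0$ and a damping $\eta>0$. For $E\ge0$ we have $|\varpi^2-E^2|\ge\eta|\varpi|$. Subtracting Eq.~(\ref{sum}) from Eq.~(\ref{h}), we obtain
\begin{equation}
\Big|h(\varpi)-\Big(N^2-\frac N2\Big)\Big|\le\frac{1}{\eta|\varpi|}\int E^2(d\mu_++d\mu_-)\le CN\frac{U^2}{\eta|\varpi|}.\label{high}
\end{equation}
The response thus has two plateaus in frequency:
\begin{equation}
h=\begin{cases}N^2+o(N), & U/\sqrt N\ll\omega\ll U,\quad\eta=0,\\[2pt] N^2-N/2+o(N), & \eta|\varpi|\gg U^2 .\end{cases}\label{step}
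\end{equation}

These values have a direct interpretation. A FQH droplet has $L=N(N/\nu-\mathcal S)/2$, so at a given $N$ the staircase of Ref.~\cite{pino} measures only the combination $N/\nu-\mathcal S$. Equation (\ref{step}) separates the two numbers. The low-frequency value is $N^2/2\nu$ with $\nu=1/2$, and the step is $N(\mathcal S-1)/2$ with $\mathcal S=2$. The step is twice the area of the cloud times the guiding-center Hall viscosity $\bar n(\mathcal S-1)/4$ of Refs.~\cite{read,hal}, where $\bar n$ is the bulk density. It can also be measured without subtracting two large numbers, as the integrated absorption $W$ of a counter-rotating saddle. This establishes, for the bosonic Laughlin state, the extension proposed in Ref.~\cite{nar}.

Two further consequences follow. First, a Bragg probe $F=e^{i\mathbf q\cdot\mathbf r}$ has $|\db^2F|=q^2/4$. Applying Theorem 2 to $4F/q^2$, with magnetic length $\ell_B=1/\sqrt2$, gives
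\begin{equation}
\frac1N\|Q\hat F\Psi\|^2=\frac{(q\ell_B)^4}{8}\left[1+O\Big(q+\frac{\ln N}{\sqrt N}\Big)\right].
\end{equation}
The left side is the projected structure factor with the edge excitations removed. Its coefficient is the one obtained from the plasma analogy in Ref.~\cite{gmp}, and it saturates Haldane's bound $(\mathcal S-1)/8$ \cite{hal}. Second, the classical plasma with distribution $|\Psi|^2$ has the quadrupole fluctuation
\begin{equation}
\Big\langle\Big|\sum_iz_i^2\Big|^2\Big\rangle=4N^2+O(\sqrt N\ln N).
\end{equation}
The central limit theorems for the Coulomb gas \cite{ls,bbny} describe the leading order of such fluctuations. Here we also find that the term of order $N$ is absent.

\subsection{Derivation of the bulk weight}

In this subsection $\av{\cdot}$ is the expectation value in $\Psi$.

\emph{Step 1: a local representation of the bulk excitations.} Define the vectors
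\begin{equation}
\Theta_z(w)=\frac{2k(w,z)}{(z-w)^2}\,\psi(w)\psi(z)\Psi,\qquad T_z=\int_wb^\dagger(w)\Theta_z(w),\qquad\Gamma_z=I^{-1}T_z .\label{defs}
\end{equation}
The vector $T_z$ is orthogonal to the zero modes, and $I^{-1}$ is the inverse on the range of $Q$. Since $\Psi$ contains the factor $(z_1-z_2)^2$, the vector $\Theta_z(w)$ equals $e^{w\bar z-|z|^2-|w|^2}$ times a vector-valued polynomial in $z$ and $w$. So $\Gamma_z$ is smooth, and at fixed $N$ it has Gaussian decay together with its derivatives. This justifies the integrations by parts below.

Only the exponential depends on $\bar z$, and each derivative $\db_z$ brings down a factor $w-z$. Hence
\begin{equation}
\db_z^2\Theta_z(w)=2k(w,z)\psi(w)\psi(z)\Psi=b(w)n(z)\Psi ,
\end{equation}
where the last equality uses $b(w)\Psi=0$. Applying $I^{-1}\int_wb^\dagger(w)$ gives the exact relations
\begin{equation}
Q\,n(z)\Psi=\db^2\Gamma_z,\qquad Q\hat F\Psi=\int_z(\db^2F)(z)\,\Gamma_z .\label{rep}
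\end{equation}
In particular $K_-\Psi=\int_z\Gamma_z$. We introduce
\begin{equation}
G(w,z)=\av{\Gamma_w|\Gamma_z},\qquad\sigma(z)=\int_wG(w,z),
\end{equation}
so that $W=\int_z\sigma$. The kernel $G$ is invariant under a common rotation of $w$ and $z$. The Appendix shows that it has short range.

\begin{lemma}
For all $N\ge2$ and all $w,z$,
\begin{equation}
|G(w,z)|+|\av{T_w|T_z}|\le C\sqrt{\rho(w)\rho(z)}\;e^{-c|w-z|}.\label{local}
\end{equation}
\end{lemma}

\emph{Step 2: an exact identity.} Put $p_r=\sum_iz_i^r$, $\ell_r=\sum_iz_i^{r+1}\partial_i$ and $J=2N-2=R^2-2$. The product form of $\Psi$ gives
\begin{equation}
\ell_r\Psi=2\sum_{i<j}\frac{z_i^{r+1}-z_j^{r+1}}{z_i-z_j}\,\Psi .
\end{equation}
Therefore $\Psi$ is annihilated by
\begin{equation}
D_1=\ell_1-Jp_1,\qquad D_2=\ell_2-(J-1)p_2-p_1^2 .\label{D}
\end{equation}
These are two of the well-known Virasoro constraints \cite{zw,clw}. Translation invariance gives $p_1^\dagger\Psi=0$. Reordering the derivatives, we then find for $r=1,2$
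\begin{equation}
D_r^\dagger\Psi=\sum_i\big(\partial_i^{r+1}z_i-R^2\partial_i^r\big)\Psi=\hat F\Psi,\qquad F=\bar z^r(|z|^2-R^2).
\end{equation}
These vectors have $L<L_0$, so they lie in the range of $Q$. By Eq.~(\ref{rep}),
\begin{equation}
D_1^\dagger\Psi=\int_w2w\,\Gamma_w,\qquad D_2^\dagger\Psi=\int_w(6|w|^2-2R^2)\,\Gamma_w .
\end{equation}
Define the radial functions
\begin{equation}
Y_1(t)=\int_w2\bar wz\,G(w,z),\qquad Y_2(t)=\int_w(6|w|^2-2R^2)\,G(w,z).
\end{equation}
Using Eq.~(\ref{rep}) once more, and then $D_r\Psi=0$, we obtain for $z\ne0$
\begin{equation}
z^rY_r''=\db^2\big(z^{r-2}Y_r\big)=\av{D_r^\dagger\Psi|n(z)\Psi}=-\av{[n(z),D_r]}.\label{ward}
\end{equation}

The right side involves only the density. Write $n=e^{-t}\tilde\psi^\dagger\tilde\psi$, where $\tilde\psi=e^{t/2}\psi$ is holomorphic in $z$. Then $[\tilde\psi,\sum_io_i]=o\tilde\psi$ for any one-body operator $o$ acting on the variable $z$, and $\av{\tilde\psi^\dagger\tilde\psi}=e^t\rho$. With $X=1+d/dt$, this gives
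\begin{equation}
\av{[n,p_r]}=z^r(1-X^r)\rho,\qquad\av{[n,\ell_r]}=z^r\,t\,X(1-X^r)\rho .
\end{equation}
For the remaining term we use $[n,p_1]=-\db n$ and $p_1^\dagger\Psi=0$:
\begin{equation}
\av{[n,p_1^2]}=\av{[[n,p_1],p_1]}=\db^2\rho=z^2\rho''.
\end{equation}
Equation (\ref{ward}) now reads
\begin{align}
Y_1''&=(t-J)\rho'+t\rho'',\\
Y_2''&=2(t-J+1)\rho'+(3t-J+2)\rho''+t\rho''' .
\end{align}
Consequently
\begin{equation}
(Y_2-2Y_1)''=2\rho'+(t-J+2)\rho''+t\rho'''=\big[(t-J)\rho+t\rho'\big]''.
\end{equation}
Both $Y_2-2Y_1$ and the function in square brackets vanish as $t\to\infty$, so they are equal. For every $N$ and $z$ we have therefore shown that
\begin{equation}
\int_w\big(6|w|^2-4\bar wz-2R^2\big)\,G(w,z)=(t-J)\rho+t\rho' .\label{key}
\end{equation}
As a check, for $N=2$ one finds $G=\frac12e^{-|w|^2-|z|^2+w\bar z/2}$ and $\rho=e^{-t}(\frac12+t+\frac14t^2)$. Both sides then equal $-(1+t)e^{-t}$.

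\emph{Step 3: the local weight.} We expand the factor in Eq.~(\ref{key}) around $w=z$:
\begin{equation}
6|w|^2-4\bar wz-2R^2=2(t-R^2)+6\bar z(w-z)+2z(\bar w-\bar z)+6|w-z|^2 .
\end{equation}
By Lemma 1, the left side of Eq.~(\ref{key}) is $2(t-R^2)\sigma+O(1+|z|)$. By Eq.~(\ref{rho}), the right side is $(t-R^2)\rho+O(1+|z|)$. Both errors are uniform in $N$. We divide by $t-R^2=(|z|-R)(|z|+R)$ and use that $\sigma$ and $\rho$ are bounded. This yields
\begin{equation}
\Big|\sigma-\frac\rho2\Big|\le\frac{C}{1+\big||z|-R\big|}.\label{pointwise}
\end{equation}
The integral of this bound over $|z|\le R$ is $O(R\ln R)$. Outside that disk, Lemma 1 and Eq.~(\ref{rho}) give $|\sigma|+\rho\le C\sqrt\rho\le Ce^{-(|z|-R)^2/2}$, whose integral is $O(R)$. Hence
\begin{equation}
\int_z\Big|\sigma-\frac\rho2\Big|\le C\sqrt N\ln N .\label{L1}
\end{equation}

\emph{Step 4: conclusion.} By Eq.~(\ref{rep}),
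\begin{equation}
\av{\hat F_1\Psi|Q|\hat F_2\Psi}=\int_w\int_z\bar f_1(w)\,G(w,z)\,f_2(z).
\end{equation}
We replace $f_1(w)$ by $f_1(z)$. By Lemma 1 and $2\sqrt{\rho(w)\rho(z)}\le\rho(w)+\rho(z)$, the error is at most $C\kappa N$. What remains is $\int_z\sigma\bar f_1f_2$, and Eq.~(\ref{L1}) proves Theorem 2. The choice $F_1=F_2=\bar z^2/2$, $\kappa=0$, gives Theorem 1(c).

The vector $K_+\Psi=p_2\Psi/2$ is a zero mode with $L=L_0+2$. It is thus an eigenstate with $E=2\delta$, and Eq.~(\ref{sum}) gives its weight. This proves (a).

Finally, $K_-\Psi$ has $L=L_0-2$. In that sector the excitation energy is $UI-2\delta$, which is nonnegative on the plateau, and $I\ge\gamma$. Moreover, Lemma 1 gives $\|IK_-\Psi\|^2=\int_w\int_z\av{T_w|T_z}\le CN$. This proves (b).

\section{Summary and discussion}

We have studied the Hall response of Ref.~\cite{pino} for an arbitrary number of atoms. Its high-frequency limit locates the transitions between ground states, but depends only on their angular momentum. The counter-rotating weight $W$ contains the information that is missing. It is zero in the condensate, tends to $1/8$ in the one-vortex state, and equals $N/2+O(\sqrt N\ln N)$ in the Laughlin state. In the last case it produces a quantized step in frequency, from which the filling factor and the shift can be read separately.

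The results also bear on two observations of Ref.~\cite{pino}. On the one-vortex plateau, only one state with $L=N-2$ couples to the drive, so level crossings with the other states of that sector produce no peak. On the Laughlin plateau, all the weight except a fraction of about $1/2N$ lies in the line at $2\delta\le4U/(N-1)$. For large $N$ the response is therefore large, while absorption at higher frequencies is weak in comparison.

Several limitations should be stated. The theorems concern the LLL Hamiltonian with an isotropic trap, and Landau-level mixing is not included. The constants have not been optimized, so the error bounds describe the growth with $N$ and are not quantitative for four atoms. We have determined the total weight of the bulk band and bounded its energy, but have not obtained its line shape. Finally, the second constraint in Eq.~(\ref{D}) relies on the product form of the Laughlin state. The corresponding step for the Pfaffian state is not covered by our proof.

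\section{Appendix}

We prove Lemma 1. That a gap implies locality is a standard idea \cite{ct,hk}. Here the local occupations are not bounded uniformly in $N$, and the $b(z)$ do not commute with the $b^\dagger(w)$ at any distance. We therefore use a weighted estimate in imaginary time, in the spirit of Davies's method for heat kernels \cite{dav}. At fixed $N$, the operators $I$, $\psi(z)$ and $b(z)$ are bounded.

\emph{Initial bounds.} The vector $\Theta_z(w)$ is a zero mode, and
\begin{equation}
\|\Theta_z(w)\|\le Ce^{-|w-z|^2/2}\sqrt{\rho(z)}.\label{A1}
\end{equation}
For $|w-z|\ge1$ this follows from Eq.~(\ref{hard}), applied to $\Phi=\psi(z)\Psi$. For $|w-z|\le1$ we use Eq.~(\ref{entire}) with the same $\Phi$. The function $\mathcal E(w)$ has a zero of order at least two at $w=z$. The maximum principle then gives $\|\mathcal E(w)\|\le e^{1/2}|w-z|^2\sqrt{\rho(z)}$, and Eq.~(\ref{A1}) follows.

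Since $b(v)\Theta_z(w)=0$, Eq.~(\ref{bb}) gives
\begin{equation}
b(v)T_z=\int_w\big[2k(v,w)^2+4k(v,w)\psi^\dagger(w)\psi(v)\big]\Theta_z(w).
\end{equation}
With Eqs.~(\ref{hard}) and (\ref{A1}), a Gaussian convolution yields
\begin{equation}
\|b(v)T_z\|\le Ce^{-|v-z|^2/4}\sqrt{\rho(z)}.\label{A2}
\end{equation}

\emph{A weighted energy inequality.} Let $\phi>0$ be bounded, with $\phi(v)\le e^{|v-w|}\phi(w)$, and put $I_\phi=\int_v\phi(v)b^\dagger(v)b(v)$. We claim that there is a constant $C_0>0$, independent of $N$ and $\phi$, such that for every state $\Phi$
\begin{equation}
\mathrm{Re}\,\av{\Phi|I_\phi I|\Phi}\ge-C_0\av{\Phi|I_\phi|\Phi}.\label{A3}
\end{equation}
Write $\Phi_v=b(v)\Phi$. Normal ordering with Eq.~(\ref{bb}) gives
\begin{equation}
\av{\Phi|I_\phi I|\Phi}=Z+\int_v\int_w\phi(v)\Big[2k(v,w)^2\av{\Phi_v|\Phi_w}+4k(v,w)\av{\psi(w)\Phi_v|\psi(v)\Phi_w}\Big],
\end{equation}
where $Z=\int_v\phi(v)\av{\Phi_v|I|\Phi_v}\ge0$. In both terms of the double integral we use $2|\av{\Xi|\Xi'}|\le\|\Xi\|^2+\|\Xi'\|^2$, and exchange $v$ and $w$ in the second half. The first term is then at most $C\av{\Phi|I_\phi|\Phi}$ in modulus. The second is at most
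\begin{equation}
4\int_v\int_w\phi(v)\,e^{|v-w|-|v-w|^2/2}\av{\Phi_v|n(w)|\Phi_v}\le C_1\big[\varepsilon Z+C_\varepsilon\av{\Phi|I_\phi|\Phi}\big],
\end{equation}
by Eq.~(\ref{nI}), where $C_1$ is a numerical constant. With $\varepsilon=1/C_1$ the term $Z$ absorbs the first part, which proves Eq.~(\ref{A3}).

\emph{Decay in imaginary time.} Fix $z$ and put $u_s(v)=\|b(v)e^{-sI}T_z\|^2$ for $s\ge0$. By Eq.~(\ref{A3}),
\begin{equation}
\frac{d}{ds}\int_v\phi\,u_s\le2C_0\int_v\phi\,u_s .
\end{equation}
We take $\phi(v)=\exp(\min\{|v-z|,M\})$, use Eq.~(\ref{A2}) at $s=0$, and let $M\to\infty$ by monotone convergence. The result is
\begin{equation}
\int_ve^{|v-z|}u_s(v)\le Ce^{2C_0s}\rho(z).
\end{equation}
On the other hand, the gap (\ref{gap}) and Eq.~(\ref{A2}) give
\begin{equation}
\int_vu_s(v)=\av{T_z|Ie^{-2sI}|T_z}\le Ce^{-2\gamma s}\rho(z).
\end{equation}
H\"older's inequality with $\theta=\gamma/[2(C_0+\gamma)]$ combines the two bounds into
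\begin{equation}
\int_ve^{\theta|v-z|}u_s(v)\le Ce^{-\gamma s}\rho(z).
\end{equation}
By Eq.~(\ref{defs}), $\av{T_w|e^{-sI}T_z}=\int_v\av{\Theta_w(v)|b(v)e^{-sI}T_z}$. The Cauchy--Schwarz inequality and Eq.~(\ref{A1}) therefore give
\begin{align}
|\av{T_w|e^{-sI}T_z}|&\le\left[\int_ve^{-\theta|v-z|}\|\Theta_w(v)\|^2\right]^{1/2}\left[\int_ve^{\theta|v-z|}u_s(v)\right]^{1/2}\nonumber\\
&\le C\sqrt{\rho(w)\rho(z)}\;e^{-\theta|w-z|/2}\,e^{-\gamma s/2}.
\end{align}
At $s=0$ this is the bound on $\av{T_w|T_z}$ in Eq.~(\ref{local}). The bound on $G$ follows from $G(w,z)=\int_0^\infty s\,\av{T_w|e^{-sI}T_z}\,ds$. This completes the proof.

\end{document}
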